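\documentclass[leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\fq}{F_{q}}
\newcommand{\wh}{\widehat}
\newcommand{\bi}{\mathbf{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Lines in free quasitopological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short, self-contained proof of the theorem of Brazas and Emery on the free quasitopological group $F_q(X)$ of a $T_1$ space $X$: the cross powers of $X$ embed as closed subspaces, $F_q(X)$ is the direct limit of the sets $F_q(X)_n$ of elements of length at most $n$, and the multiplication maps onto these sets are quotient maps. We describe the topology by means of the ``lines'' $t\mapsto atb$, where $t$ ranges over the generators and their inverses. The proof rests on the fact that a line either lifts to the space of words of length at most $n$ or meets $F_q(X)_n$ in at most two points. The same argument proves their theorem on closed subspaces.
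\end{abstract}

\maketitle

\section{Introduction}

A group with a topology is called \textit{quasitopological} if its inversion and all of its left and right translations are continuous. The \textit{free quasitopological group} on a space $X$ consists of such a group $\fq(X)$ and a continuous map $\sigma:X\to\fq(X)$ along which every continuous map from $X$ to a quasitopological group extends uniquely to a continuous homomorphism. This property determines $\fq(X)$ up to topological isomorphism. Algebraically, $\fq(X)$ is the free group on $X$, and we write $\fq(X)_n$ for the subspace of elements whose reduced words have at most $n$ letters.

For Markov's free topological groups \cite{Markov}, recovering the topology from words of bounded length is a delicate matter. If $X$ is a $k_\omega$-space, the group is the direct limit of its subspaces of bounded length, and these are quotients of the corresponding spaces of words \cite{MMO}. The description already breaks down for the rationals \cite{FOT}; see \cite{Sipacheva} for a survey. Brazas and Emery \cite{BE} discovered that, for quasitopological groups, no compactness is needed once the powers $Z^k$ are replaced by the cross powers $Z^{\otimes k}$, which we recall in Section \ref{sectioncross}. Our purpose is to give a simpler proof of their main theorem.

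\begin{theorem}[{\cite[Theorem 1.1]{BE}}]\label{mainthm}
Let $X$ be a $T_1$ space.
\begin{enumerate}
\item For every $n\geq 0$, the map $\sigma_n:X^{\otimes n}\to\fq(X)$, $(x_1,\dots,x_n)\mapsto x_1\cdots x_n$, is a closed embedding.
\item A set $C\subseteq\fq(X)$ is closed if and only if $C\cap\fq(X)_n$ is closed in $\fq(X)_n$ for every $n$.
\item For every $n\geq 0$, multiplication $\bi_n:\coprod_{k=0}^{n}(X\sqcup X^{-1})^{\otimes k}\to\fq(X)_n$ is a quotient map.
\end{enumerate}
Moreover, each $\fq(X)_n$ is closed in $\fq(X)$.
\end{theorem}

The proof in \cite{BE} first shows that cross products preserve quotient maps, builds a free semitopological monoid, and obtains $\fq(X)$ as a quotient of that monoid. An analysis of cancellation and a choice of neighborhoods then show that $\fq(X)_n$ is closed. Finally, (3) is proved by induction on the lengths of unreduced words, with a further choice of neighborhoods in each of two cases. Free algebras with separately continuous operations have since been studied by Sipacheva and Solonkov \cite{SS,Solonkov}. We have not seen the full texts of these two works; the proof in \cite{BE} is the only earlier proof of Theorem \ref{mainthm} that we know.

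We work in the group from the start. In Section \ref{sectionconstruction}, we topologize the free group by the ``lines'' $t\mapsto atb$, $t\in X\sqcup X^{-1}$, and three identities show that the result is $\fq(X)$. Since $a$ and $b$ are group elements, they can be spelled by reduced words, and then at most two values of $t$ cause any cancellation. So a line that is too long to lift through $\bi_n$ meets $\fq(X)_n$ in a finite set, and there is nothing to check on it. This gives the single lemma of Section \ref{sectiontopology}, which yields (1), (3), and the closedness of $\fq(X)_n$ together. The monoid, the products of quotient maps, the induction, and the choices of neighborhoods are no longer needed. In Section \ref{sectionsubspaces}, the same reasoning proves the second theorem of Brazas and Emery, without appeal to the first.

\begin{theorem}[{\cite[Theorem 1.2]{BE}}]\label{mainthm2}
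A subspace $Y$ of a $T_1$ space $X$ is closed if and only if the induced homomorphism $\fq(Y)\to\fq(X)$ is a closed embedding.
\end{theorem}

We assume only elementary topology and the basic facts on free groups, but several ideas come from \cite{BE}. Testing closedness one letter at a time appears in Lemma 4.2 there, for fibers indexed by unreduced words. The observation that cancellation must begin at the inserted letter is in Remark 5.1, and the passage to reduced words occurs inside the induction of Lemma 5.4. Our final deductions of (2) and (1) are adapted from Corollary 5.3 and Theorem 5.5. The simplification lies in the direct construction and in the finiteness argument of Lemma \ref{keylemma}.

\section{Final topologies and cross powers}\label{sectioncross}

Given a set $S$ and functions $f_j:Z_j\to S$ defined on spaces, the \textit{final topology} on $S$ declares $C\subseteq S$ closed when every $f_j^{-1}(C)$ is closed. Each $f_j$ is then continuous, and a function $h$ from $S$ to a space is continuous exactly when every $h\circ f_j$ is.

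\begin{definition}
The \textit{cross power} $Z^{\otimes k}$ of a space $Z$ is the set $Z^k$ with the final topology for all the \textit{insertions}
\[Z\to Z^k,\qquad z\mapsto(z_1,\dots,z_{j-1},z,z_{j+1},\dots,z_k),\]
where $j$ and the points $z_i$, $i\neq j$, are fixed. The space $Z^{\otimes 0}$ is a single point.
\end{definition}

Thus a function on $Z^{\otimes k}$ is continuous exactly when it is continuous in each variable. This topology goes back to Nov\'ak \cite{Novak}; see also \cite{HW}.

\section{Constructing $\fq(X)$ from lines}\label{sectionconstruction}

Let $X$ be any space and let $A=X\sqcup X^{-1}$ be the topological sum of two copies of $X$, which are exchanged by the homeomorphism $t\mapsto t^{-1}$. We regard $A$ as a subset of the free group $F(X)$, but $A$ always carries the sum topology. A \textit{word} is a tuple $(t_1,\dots,t_k)\in A^k$. It \textit{represents} the element $t_1\cdots t_k$ of $F(X)$, and the empty word represents the identity $e$. A word is \textit{reduced} if no two adjacent letters are inverse to each other. Each $g\in F(X)$ is represented by exactly one reduced word, of length denoted $|g|$, and all other words representing $g$ are longer.

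\begin{definition}
For $a,b\in F(X)$, the \textit{line} $\ell_{a,b}:A\to F(X)$ is the function $\ell_{a,b}(t)=atb$.
\end{definition}

\begin{lemma}\label{linelemma}
With the final topology for the lines, $F(X)$ is the free quasitopological group on $X$. Hence $C\subseteq\fq(X)$ is closed if and only if $\ell_{a,b}^{-1}(C)$ is closed in $A$ for all $a,b$.
\end{lemma}

\begin{proof}
Translations and inversion are continuous because
\[g\,\ell_{a,b}(t)\,h=\ell_{ga,bh}(t)\qquad\text{and}\qquad\bigl(\ell_{a,b}(t)\bigr)^{-1}=\ell_{b^{-1},a^{-1}}(t^{-1}).\]
The map $\sigma=\ell_{e,e}|_X$ is also continuous. Let $f$ be a continuous map from $X$ to a quasitopological group $G$, and let $\wh{f}:F(X)\to G$ be the unique homomorphism extending it. Inversion in $G$ is continuous, so $t\mapsto\wh{f}(t)$ is continuous on $A$. Translations in $G$ are continuous, so
\[\wh{f}(\ell_{a,b}(t))=\wh{f}(a)\,\wh{f}(t)\,\wh{f}(b)\]
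is continuous in $t$ for all $a,b$. Therefore $\wh{f}$ is continuous.
\end{proof}

\section{Closed sets in free quasitopological groups}\label{sectiontopology}

Let $W_n=\coprod_{k=0}^{n}A^{\otimes k}$ be the space of words of length at most $n$. The surjection $\bi_n:W_n\to\fq(X)_n$ sends a word to the element it represents.

\begin{lemma}\label{keylemma}
Let $X$ be $T_1$ and $C\subseteq\fq(X)_n$. If $\bi_n^{-1}(C)$ is closed in $W_n$, then $C$ is closed in $\fq(X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{linelemma}, we must show that each $\ell_{a,b}^{-1}(C)$ is closed. Let $(a_1,\dots,a_p)$ and $(b_1,\dots,b_r)$ be the reduced words of $a$ and $b$, so that $atb$ is represented by
\[w(t)=(a_1,\dots,a_p,t,b_1,\dots,b_r).\]

If $p+r<n$, then the insertion $w$ is a continuous map $A\to W_n$, and so $\ell_{a,b}^{-1}(C)=w^{-1}(\bi_n^{-1}(C))$ is closed.

If $p+r\geq n$, then $w(t)$ has more than $n$ letters, so it can represent an element of $C$ only if it is not reduced. This requires $t=a_p^{-1}$ (with $p>0$) or $t=b_1^{-1}$ (with $r>0$). Thus $\ell_{a,b}^{-1}(C)$ has at most two points, and it is closed because $A$ is $T_1$.
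\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fixing all variables but one in a product $t_1\cdots t_k$ gives a line. Hence $\bi_n$ and $\sigma_n$ are continuous. Lemma \ref{keylemma} now gives (3) and, with $C=\fq(X)_n$, shows that $\fq(X)_n$ is closed.

For (1), note that a word in $X^n$ is reduced, so no other word in $W_n$ represents the same element. Thus $\sigma_n$ is injective and $\bi_n^{-1}(\sigma_n(K))=K$ for all $K\subseteq X^n$. If $K$ is closed in $X^{\otimes n}$, then it is closed in $W_n$, since its preimage under an insertion $A\to A^n$ is a (possibly empty) closed subset of the summand $X$ of $A$. By Lemma \ref{keylemma}, $\sigma_n(K)$ is closed in $\fq(X)$. So $\sigma_n$ is a closed embedding.

For (2), suppose that $C\cap\fq(X)_n$ is closed in $\fq(X)_n$ for every $n$. A line $\ell_{a,b}$ maps $A$ continuously into $\fq(X)_m$, where $m=|a|+|b|+1$. Hence $\ell_{a,b}^{-1}(C)=\ell_{a,b}^{-1}(C\cap\fq(X)_m)$ is closed, and $C$ is closed by Lemma \ref{linelemma}. The converse holds for any family of subspaces.
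\end{proof}

\begin{remark}
The proof of (2) applies to every space $X$. In Lemma \ref{keylemma}, on the other hand, the $T_1$ axiom is necessary. For $n=0$ the conclusion says that $\{e\}$ is closed, and then $\{x\}=\ell_{x^{-1},e}^{-1}(\{e\})$ is closed for every $x\in X$.
\end{remark}

\begin{remark}
In \cite{BE}, the free group is given the quotient topology for the multiplication map $\coprod_{k\geq 0}A^{\otimes k}\to F(X)$. That topology is final for the composites of multiplication with the insertions, and these composites are exactly the lines. So the two constructions give the same topology, and Lemma \ref{linelemma} also recovers \cite[Theorem 4.3]{BE}.
\end{remark}

\section{Subgroups generated by closed subspaces}\label{sectionsubspaces}

For a subspace $Y\subseteq X$, let $B=Y\sqcup Y^{-1}\subseteq A$. We identify $F(Y)$ with the subgroup of elements of $F(X)$ whose reduced words have all their letters in $B$. By the universal property, the inclusion $\fq(Y)\to\fq(X)$ is continuous.

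\begin{proof}[Proof of Theorem \ref{mainthm2}]
If $F(Y)$ is closed in $\fq(X)$, then $Y=\sigma^{-1}(F(Y))$ is closed in $X$. Conversely, let $Y$ be closed in $X$ and let $C$ be closed in $\fq(Y)$. By Lemma \ref{linelemma}, it is enough to show that $\ell_{a,b}^{-1}(C)$ is closed in $A$ for all $a,b\in F(X)$.

If $a,b\in F(Y)$, then $atb\in C$ implies $t\in A\cap F(Y)=B$. So $\ell_{a,b}^{-1}(C)$ is the preimage of $C$ under a line of $\fq(Y)$. It is therefore closed in $B$, and hence in $A$.

Otherwise, the word $w(t)$ from the proof of Lemma \ref{keylemma} has a letter outside $B$, so it can represent an element of $C$ only if it is not reduced. As before, $\ell_{a,b}^{-1}(C)$ has at most two points and is closed.
\end{proof}

\end{document}
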